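\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ga}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}

\title{Contact loci of Newton non-degenerate ideals\\ and the embedded Nash problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the embedded Nash problem for Newton non-degenerate ideals on affine space and on arbitrary normal affine toric varieties. In every dimension, the irreducible components of all contact loci are given by one explicit system of inequalities. We deduce the components of the jet schemes of non-degenerate hypersurfaces and complete intersections, and an asymptotic formula for their number in the hypersurface case.
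\end{abstract}

\section{Introduction}

Let $V$ be a complex variety and $\ga$ an ideal on $V$. The $m$-th contact locus of $\ga$ is the set of arcs on $V$ along which $\ga$ has order $m$. When $V$ is smooth, Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM} attached a divisorial valuation to each irreducible component of this locus, and asked which valuations occur. This is the \emph{embedded Nash problem}. It is closely tied to the problem of finding the irreducible components of the jet schemes of the subscheme defined by $\ga$.

For a reduced hypersurface, it is shown in \cite{BBLFP} that the valuations in question include the dlt valuations and are among the essential ones. Complete answers are known for particular classes. These include invariant ideals on toric varieties \cite{I}, hyperplane arrangements \cite{BT}, plane branches \cite{Mo1,BBLFP} and semihomogeneous singularities \cite{LH}. For Newton non-degenerate singularities, the components of the jet schemes were determined for plane curves in \cite{ALMM}. In dimension two, the jet schemes of rational double points and of hypersurface models of rational triple points were studied case by case \cite{Mo2,MP,KMPT}.

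In this paper we treat all non-degenerate ideals, in any dimension. Their singularities need not be isolated, and the ambient space may be any normal affine toric variety. The answer is simplest for a polynomial $f\in\C[x_1,\dots,x_n]$ with $f(0)=0$ which is non-degenerate on the compact faces of its Newton polyhedron. For $a\in\Z_{>0}^n$, let $\nu(a)$ be the least $a$-weight of a monomial of $f$, and set
$$\kappa_m(a)=a_1+\dots+a_n+\max(0,\,m-\nu(a)).$$
Consider the arcs through the origin with $\ord_t f\geq m$, and sort them by the vector $b=(\ord_t x_1,\dots,\ord_t x_n)$. We show in Corollary \ref{smooth} that a component of the piece indexed by $b$ is dense in a component of the whole locus if and only if
$$\kappa_m(b)\leq \kappa_m(a)\quad\text{for all } a\in\Z^n_{>0} \text{ with } a_1\leq b_1,\ \dots,\ a_n\leq b_n .$$

The general statement is Theorem \ref{main}. It applies to every ideal generated by products of monomials and of members of a non-degenerate system $f_1,\dots,f_r$. For $r=0$ it is Ishii's theorem \cite[Theorem 5.11]{I}. On a singular toric variety, the sum $\sum(b_i-a_i)$ has to be replaced by the largest number of nonzero lattice points of the cone whose sum is $b-a$. The difference of log discrepancies, which is the other natural candidate, gives a wrong answer (Example \ref{veronese}).

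For a non-degenerate hypersurface in $\A^n$, it follows that the number and the dimensions of the components of the jet schemes over the origin depend only on the Newton polyhedron (Corollary \ref{hyp}). We compute this number up to $O(m^{n-2})$ in Corollary \ref{count}. We make no claim about degenerate ideals.

Cutting a jet scheme by the orders of the coordinates and comparing the codimensions of the pieces is the method used for branches in \cite{Mo1}. It can show that one piece is \emph{not} in the closure of another. To produce inclusions, we let zeros of the coordinates move away from $t=0$ and apply Krull's height theorem, which plays a similar role in Musta\c{t}\u{a}'s work on complete intersections \cite{Mu}. On a singular ambient space we also use Reguera's curve selection lemma \cite{R}, and the factorization of families of toric arcs which underlies \cite{BNS} and \cite{BS}.

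Section 2 recalls what we need about arcs. Section 3 introduces non-degenerate ideals and their combinatorial data. Section 4 contains the proof of the main theorem, followed by its corollaries and two examples.

\section{Arcs and contact loci}

Let $V$ be an affine scheme of finite type over $\C$. Its jet scheme $V_L$ and its arc space $V_\infty$ are characterized by
$$V_L(R)=V(R[t]/(t^{L+1})),\qquad V_\infty(R)=V(R[[t]])$$
for every $\C$-algebra $R$. By an arc we mean any point $\gamma$ of the scheme $V_\infty$, viewed as a morphism $\Spec K[[t]]\to V$, where $K$ is its residue field. For a regular function $g$ we write $\ord_\gamma g=\ord_t\gamma^*g$. This number can only increase under specialization of $\gamma$. The order of an ideal is the minimum of the orders of its generators.

Let $\ga$ be an ideal, $\Sigma\subseteq V$ a closed subset and $m\geq1$. We set
$$\Cont^{\geq m}(\ga)_\Sigma=\{\gamma\in V_\infty \mid \gamma(0)\in\Sigma,\ \ord_\gamma\ga\geq m\}.$$
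This set is closed, and membership in it depends only on $\gamma$ modulo $t^m$. The locus $\Cont^{m}(\ga)_\Sigma$ where the order is exactly $m$ is open in it. A point $\eta$ of a closed set is the generic point of an irreducible component if and only if it is not a specialization of another point of the set.

Suppose that $V=\A^n$, and let $X$ be the subscheme defined by $\ga$. Let $X^\Sigma_{m-1}$ be the set of jets in $X_{m-1}$ centered in $\Sigma$. Then $\Cont^{\geq m}(\ga)_\Sigma$ is the product of $X_{m-1}^\Sigma$ with an infinite-dimensional affine space. Their irreducible components therefore correspond bijectively.

A point of the arc space of a variety $V$ is \emph{stable} if it is the generic point of an irreducible constructible subset and is not an arc of the singular locus of $V$. See \cite{CFD} for this form of the definition. We will use the curve selection lemma at such points.

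\begin{theo}[{\cite[Corollary 4.8]{R}}]\label{csl}
Let $\eta$ be a stable point of $V_\infty$, and let $C\subseteq V_\infty$ be an irreducible closed set which strictly contains $\overline{\{\eta\}}$. There are a field extension $K$ of $\C$ and a morphism $\Spec K[[s]]\to C$ sending the closed point to $\eta$ and the generic point outside $\overline{\{\eta\}}$.
\end{theo}

\section{Non-degenerate ideals on toric varieties}

Let $N$ and $M$ be dual lattices of rank $n$, and let $\sigma\subset N_{\mathbb R}$ be a strongly convex rational polyhedral cone. From now on
$$V=\Spec\C[\sigma^\vee\cap M],\qquad T=\Spec \C[M],\qquad \Lambda=\sigma\cap N .$$
The character attached to $\mu\in M$ is $\chi^\mu$. For $a\in N$, the corresponding one-parameter subgroup is written $t\mapsto t^a$. We write $a\leq b$ if $b-a\in\Lambda$.

The \emph{length} of $c\in\Lambda$ is
$$\ell(c)=\max\{\rho\geq 0\mid c=c_1+\dots+c_\rho \text{ with } c_i\in\Lambda\setminus\{0\}\}.$$
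It is finite because some $\mu\in M$ is positive on $\sigma\setminus\{0\}$. We have $\ell(c)=0$ only for $c=0$. If $V=\A^n$, then $\ell(c)$ is the sum $|c|$ of the coordinates of $c$.

We fix a nonempty $T$-invariant closed set $\Sigma\subseteq V$, possibly $V$ itself, and put
$$\Lambda_\Sigma=\{a\in\Lambda\mid \lim_{t\to0}t^a\in\Sigma\}.$$
Since $\Sigma$ is defined by monomials, $\Lambda_\Sigma+\Lambda\subseteq\Lambda_\Sigma$. For $V=\A^n$ and $\Sigma=\{0\}$ we have $\Lambda_\Sigma=\Z^n_{>0}$.

Let $f_1,\dots,f_r$ be nonzero regular functions on $V$, where $r\geq 0$ is arbitrary. Write $f_j=\sum_\mu \lambda_{j,\mu}\chi^\mu$. For $a\in\sigma$, define
$$\nu_j(a)=\min\{\langle a,\mu\rangle\mid \lambda_{j,\mu}\neq0\},\qquad
f_{j,a}=\sum_{\langle a,\mu\rangle=\nu_j(a)}\lambda_{j,\mu}\chi^\mu .$$

\begin{defi}
The system $f_1,\dots,f_r$ is \emph{non-degenerate along $\Sigma$} if the following holds for every $a\in\Lambda_\Sigma$ and every $u\in T(\C)$: the differentials at $u$ of those $f_{j,a}$ which vanish at $u$ are linearly independent.

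A nonzero ideal $\ga$ is \emph{non-degenerate along $\Sigma$} if, for some such system, it is generated by finitely many elements of the form
\begin{equation}\label{gens}
\chi^{\mu}f_1^{k_1}\cdots f_r^{k_r},\qquad \mu\in\sigma^\vee\cap M,\quad k\in\Z_{\geq0}^r .
\end{equation}
\end{defi}

The condition on the system is that of Kouchnirenko and Khovanskii \cite{Ko,Kh}. It holds for general coefficients once the supports of the $f_j$ are fixed. The ideals $(f_1,\dots,f_r)$ and $(f_1^{k_1}\cdots f_r^{k_r})$ are examples, and so are all monomial ideals.

We fix such a system and such generators of $\ga$. A \emph{type} is a pair $v=(a,p)\in\Lambda_\Sigma\times\Z^r$ with $p_j\geq\nu_j(a)$ for all $j$. We order types by
$$(a,p)\leq(b,q)\iff a\leq b\ \text{ and }\ p_j\leq q_j\ \text{ for all }j.$$
To a type $v=(a,p)$ we attach two integers and a subvariety of $T$:
\begin{align*}
e(v)&=\sum_{j=1}^r\,(p_j-\nu_j(a)),\\
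h(v)&=\min\Big(\langle a,\mu\rangle+\sum_{j=1}^r k_jp_j\Big),\\
H_v&=\{u\in T\mid f_{j,a}(u)=0\text{ for all $j$ such that }p_j>\nu_j(a)\}.
\end{align*}
The minimum is taken over the generators \eqref{gens}. The function $h$ is non-decreasing. The variety $H_v$ is smooth, and may be empty or disconnected. Finally, $\mathcal U_m$ denotes the set of types $v$ with $h(v)\geq m$.

\section{Contact loci of non-degenerate ideals}

We fix $m\geq1$ and write $C^m=\Cont^{\geq m}(\ga)_\Sigma$.

An arc which sends the generic point of $\Spec K[[t]]$ into $T$ can be written uniquely as $t^au$, with $a\in\Lambda$ and $u\in T(K[[t]])$. We call $a$ its \emph{order}. Its center lies in $\Sigma$ if and only if $a\in\Lambda_\Sigma$. The morphism $u\mapsto t^au$ identifies $T_\infty$ with the locally closed set of arcs of order $a$; these sets are the orbits studied in \cite{I}. For a type $v=(a,p)$, let
$$S_v=\{\gamma\in V_\infty\mid \gamma\text{ has order }a,\ \ \ord_\gamma f_j\geq p_j\text{ for all }j\}.$$
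If $v\in\mathcal U_m$, then $S_v\subseteq C^m$.

The series $f_j(t^au)$ is divisible by $t^{\nu_j(a)}$. Hence $S_v$ is defined in $T_\infty$ by the vanishing of $e(v)$ coefficients. For $L\geq p_1,\dots,p_r$ these coefficients are functions on $T_L$, and we denote their zero set by $Z_v\subseteq T_L$. The first lemma is the usual consequence of non-degeneracy; compare \cite{DH}.

\begin{lem}\label{strata}
The set $Z_v$ is empty or of pure codimension $e(v)$ in $T_L$. The map $u\mapsto u(0)$ induces a bijection from the irreducible components of $Z_v$, and from those of $S_v$, to the irreducible components of $H_v$.

Let $\eta_{v,H}$ be the generic point of the component of $S_v$ over a component $H$ of $H_v$. Then $\eta_{v,H}$ is stable, $f_j$ has order exactly $p_j$ along it, and $\ga$ has order $h(v)$ along it.
\end{lem}

\begin{proof}
Put $e_j=p_j-\nu_j(a)$ and $g_j(t,u)=t^{-\nu_j(a)}f_j(t^au)$. Then $g_j\in\C[t][M]$ and $g_j(0,u)=f_{j,a}(u)$. The equations of $Z_v$ are the coefficients of $t^i$ in $g_j(t,u(t))$ for $i<e_j$. Those with $i=0$ say that $u(0)\in H_v$.

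Choose coordinates on $T$ and write $u(t)=\sum u_it^i$. For $i\geq 1$, the coefficient of $t^i$ in $g_j(t,u(t))$ is
$$(df_{j,a})_{u_0}(u_i)+(\text{a function of }u_0,\dots,u_{i-1}).$$
The linear forms $(df_{j,a})_{u_0}$ with $e_j>0$ are independent for $u_0\in H_v$. So $Z_v\to H_v$ is a tower of affine bundles, and each equation lowers the dimension by one. This proves the first two assertions.

Raising some $p_j$ by one raises the codimension by one. Hence $f_j$ has order exactly $p_j$ at $\eta_{v,H}$, and the order of $\ga$ is $h(v)$. The component is defined by conditions on a finite jet, so it is constructible. Its arcs are generically in $T$, which is smooth. Thus $\eta_{v,H}$ is stable.
\end{proof}

\begin{rem}\label{val}
The valuation $\ord_{\eta_{v,H}}$ is explicit. Suppose that $a=ka_0$ with $a_0$ primitive and $k\geq1$. The ray of $a_0$ defines a birational toric morphism $\A^1\times T'\to V$, where $T'$ is a torus of dimension $n-1$. Let $y$ be the coordinate on $\A^1$, and write $f_j=y^{\nu_j(a_0)}\tilde f_j$. By non-degeneracy, the divisors of $y,\tilde f_1,\dots,\tilde f_r$ cross normally along $y=0$.

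The component $H$ determines a component of the intersection of $\{y=0\}$ with those divisors $\{\tilde f_j=0\}$ for which $p_j>\nu_j(a)$. At its generic point, $\ord_{\eta_{v,H}}$ is the monomial valuation with weight $k$ on $y$ and weight $p_j-\nu_j(a)$ on $\tilde f_j$. If $a=0$, the same description holds on $T$, without $y$.
\end{rem}

\begin{lem}\label{cover}
The generic point of every irreducible component of $C^m$ is one of the points $\eta_{v,H}$ with $v\in\mathcal U_m$.
\end{lem}

\begin{proof}
Let $\gamma$ be such a generic point, with residue field $K$. There is a face $\theta$ of $\sigma$ such that, for $\mu\in\sigma^\vee\cap M$, we have $\gamma^*\chi^\mu\neq0$ exactly when $\mu\in\theta^\perp$. We first show that $\theta=\{0\}$.

The lattice $\theta^\perp\cap M$ is a direct summand of $M$. So there are $a'\in N$ and $u\in T(K[[t]])$ with $\gamma^*\chi^\mu=\chi^\mu(t^{a'}u)$ for $\mu\in\sigma^\vee\cap\theta^\perp\cap M$. Take a lattice point $c$ in the relative interior of $\theta$, and set $a=a'+kc$ with $k$ large. Checking on generators of $\sigma^\vee\cap M$, we see that $a\in\Lambda$, and that $\langle a,\mu\rangle\geq m$ for all $\mu\in\sigma^\vee\cap M$ outside $\theta^\perp$.

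The formula $\gamma_s=s^ct^au$ now defines a family of arcs over $K[s]$, with $\gamma_0=\gamma$ and $\gamma_s\equiv\gamma \bmod t^m$. Its generic member lies in $C^m$, is generically in $T$, and specializes to $\gamma$. It is therefore the point $\gamma$, and $\theta=\{0\}$.

Thus $\gamma$ has an order $a\in\Lambda_\Sigma$. Let $p_j=\ord_\gamma f_j$ if this is finite, and $p_j=\max(m,\nu_j(a))$ otherwise. Then $v=(a,p)\in\mathcal U_m$ and $\gamma\in S_v\subseteq C^m$. So $\gamma$ is the generic point of a component of $S_v$.
\end{proof}

To compare two sets $S_v$ and $S_w$, we introduce families of arcs which meet the toric boundary at several values of $t$. Let $v=(a,p)\leq w=(b,q)$ be types, and let
$$b-a=c_1+\dots+c_\rho,\qquad c_i\in\Lambda\setminus\{0\},\quad\rho\geq0 .$$
Define
$$\Phi:T_\infty\times\A^\rho\longrightarrow V_\infty,\qquad
\Phi(u,\tau)=t^a\,(t-\tau_1)^{c_1}\cdots(t-\tau_\rho)^{c_\rho}\,u .$$
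This is a morphism, because $a$ and the $c_i$ are nonnegative on $\sigma^\vee$. The arc $\Phi(u,\tau)$ has order $a+\sum_{\tau_i=0}c_i$. In particular it has order $b$ if and only if $\tau=0$, and $\Phi(u,0)=t^bu$.

Fix $L\geq q_1,\dots,q_r$. The series $f_j(\Phi(u,\tau))$ is divisible by $t^{\nu_j(a)}$. Hence the conditions
$$\ord_t f_j(\Phi(u,\tau))\geq p_j\qquad(1\leq j\leq r)$$
define a closed subset $P\subseteq T_L\times\A^\rho$ by $e(v)$ equations. Codimensions below are taken in $T_L\times\A^\rho$.

\begin{lem}\label{family}
\begin{enumerate}
\item[(i)] Every irreducible component of $P$ has codimension at most $e(v)$.
\item[(ii)] The open subset $P^\circ\subseteq P$ where all $\tau_i$ are nonzero is empty or of pure codimension $e(v)$.
\item[(iii)] $P$ contains $Z_w\times\{0\}$, which is empty or of pure codimension $e(w)+\rho$.
\item[(iv)] If $v\in\mathcal U_m$, then $\Phi$ maps the inverse image of $P$ in $T_\infty\times\A^\rho$ into $C^m$.
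\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) is Krull's height theorem.

When $\tau_i\neq0$, the series $t-\tau_i$ is a unit. Therefore
$$(u,\tau)\longmapsto\Big(u\prod_i(t-\tau_i)^{c_i},\ \tau\Big)$$
is an automorphism of $T_L\times\mathbb G_m^\rho$. It carries $P^\circ$ onto $Z_v\times\mathbb G_m^\rho$, so (ii) follows from Lemma \ref{strata}.

Assertion (iii) follows from $q_j\geq p_j$ and the same lemma. The arcs in (iv) have order at least $a$, and $f_j$ has order at least $p_j$ along them. They are thus centered in $\Sigma$, and $\ga$ has order at least $h(v)$ along them.
\end{proof}

\begin{prop}\label{exist}
Let $v=(a,p)\leq w=(b,q)$ be types in $\mathcal U_m$ such that
$$e(v)-e(w)<\ell(b-a).$$
Then none of the points $\eta_{w,H}$ is the generic point of a component of $C^m$.
\end{prop}

\begin{proof}
Choose a decomposition of $b-a$ with $\rho=\ell(b-a)$. Let $Z$ be the component of $Z_w$ over $H$. The subset $Z\times\{0\}$ of $P$ has codimension $e(w)+\rho>e(v)$. By Lemma \ref{family}(i), it is strictly contained in an irreducible component $P'$ of $P$.

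The inverse images of $Z\times\{0\}$ and $P'$ in $T_\infty\times\A^\rho$ are irreducible. Let $\zeta\neq\zeta'$ be their generic points. Then $\Phi(\zeta')$ lies in $C^m$ and specializes to $\Phi(\zeta)=\eta_{w,H}$.

These two arcs are distinct. If some $\tau_i$ is nonzero at $\zeta'$, their orders differ. Otherwise $\zeta$ and $\zeta'$ both lie in $T_\infty\times\{0\}$, on which $\Phi$ is injective.
\end{proof}

The proposition does not assume that $S_v$ is nonempty, and it does not assert that $\eta_{w,H}$ lies in the closure of $S_v$. The order of the arc $\Phi(\zeta')$ may lie between $a$ and $b$.

For the converse we show that every one-parameter deformation comes from one of the maps $\Phi$.

\begin{lem}\label{weier}
Let $R$ be a complete discrete valuation ring containing $\C$. Let $\alpha\in V(R[[t]])$ be a family of arcs whose special member has order $b$. After replacing $R$ by its integral closure in a finite extension of its fraction field, we can write
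$$\alpha=t^a\,(t-\tau_1)^{c_1}\cdots(t-\tau_\rho)^{c_\rho}\,u .$$
Here $u\in T(R[[t]])$, the $\tau_i$ are nonzero elements of the maximal ideal of $R$, $a\in\Lambda$, $c_i\in\Lambda\setminus\{0\}$, and $a+\sum c_i=b$. The generic member has order $a$.
\end{lem}

\begin{proof}
Let $\mu\in\sigma^\vee\cap M$. By the Weierstrass preparation theorem, $\alpha^*\chi^\mu=W_\mu u_\mu$, where $u_\mu$ is a unit and $W_\mu$ is a distinguished polynomial of degree $\langle b,\mu\rangle$. By uniqueness,
$$W_{\mu+\mu'}=W_\mu W_{\mu'},\qquad u_{\mu+\mu'}=u_\mu u_{\mu'}.$$
Since $\sigma^\vee\cap M$ generates $M$, the $u_\mu$ define a point $u\in T(R[[t]])$.

The monoid $\sigma^\vee\cap M$ is finitely generated. So after a finite extension all the $W_\mu$ split, and their roots form a finite subset of the maximal ideal. The multiplicity of a given element as a root of $W_\mu$ is an additive function $\sigma^\vee\cap M\to\Z_{\geq0}$, that is, an element of $\Lambda$. Let $a$ be the element attached to $0$, and let the $c_i$ be those attached to the nonzero roots $\tau_i$. Comparing degrees gives $a+\sum c_i=b$. The last assertion holds because the series $t-\tau_i$ are units over the fraction field.
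\end{proof}

\begin{prop}\label{necess}
Let $w=(b,q)\in\mathcal U_m$, and let $H$ be a component of $H_w$. Suppose that $\eta=\eta_{w,H}$ is not the generic point of a component of $C^m$. Then there is a type $v=(a,p)\in\mathcal U_m$ with $v\leq w$ and
$$e(v)-e(w)<\ell(b-a).$$
\end{prop}

\begin{proof}
The point $\eta$ is stable. Theorem \ref{csl} gives a family $\alpha$ over $R=K[[s]]$ with special point $\eta$ and generic point $\eta'\in C^m\setminus\overline{\{\eta\}}$. Extend $R$ and factor $\alpha$ as in Lemma \ref{weier}.

The arc $\eta'$ has order $a$ and is centered in $\Sigma$, so $a\in\Lambda_\Sigma$. Put $p_j=\ord_{\eta'}f_j$. By Lemma \ref{strata} and semicontinuity, $\nu_j(a)\leq p_j\leq q_j$. Thus $v=(a,p)$ is a type, $v\leq w$, and $h(v)=\ord_{\eta'}\ga\geq m$.

Form the set $P$ for the decomposition $b-a=\sum c_i$ given by the factorization. The pair $(u,\tau)$ defines a morphism $\Spec R\to T_L\times\A^\rho$. The closed point goes to the generic point $\xi$ of $Z\times\{0\}$, where $Z$ is the component of $Z_w$ over $H$. The generic point goes to a point $\xi'\in P^\circ$.

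We have $\xi'\neq\xi$. Indeed, the $\tau_i$ are nonzero, so equality would force $\rho=0$. Then $\eta'$ would be an arc $t^bu$ with the $L$-jet of $u$ in $Z$, and it would belong to $\overline{\{\eta\}}$.

So $\xi$ is a proper specialization of $\xi'$. Lemma \ref{family}(ii) and (iii) give
$$e(v)\leq\operatorname{codim}\overline{\{\xi'\}}<\operatorname{codim}\overline{\{\xi\}}=e(w)+\rho\leq e(w)+\ell(b-a).\qedhere$$
\end{proof}

\begin{theo}\label{main}
Let $V$ be a normal affine toric variety, $\Sigma$ a nonempty invariant closed subset, and $\ga$ an ideal which is non-degenerate along $\Sigma$. Let $m\geq1$. The map $(w,H)\mapsto\overline{\{\eta_{w,H}\}}$ is a bijection onto the set of irreducible components of $\Cont^{\geq m}(\ga)_\Sigma$ from the set of pairs such that $w=(b,q)\in\mathcal U_m$, $H$ is an irreducible component of $H_w$, and
\begin{equation}\tag{$\star$}\label{star}
e(v)-e(w)\geq\ell(b-a)\qquad\text{for all }v=(a,p)\in\mathcal U_m\text{ with }v\leq w .
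\end{equation}
There are finitely many such pairs. The components of $\Cont^m(\ga)_\Sigma$ correspond to those with $h(w)=m$, and their valuations are the ones described in Remark \ref{val}.
\end{theo}

\begin{proof}
By Lemma \ref{strata}, the point $\eta_{w,H}$ determines $w$ and $H$. By Lemma \ref{cover}, every component has such a point as its generic point. By Propositions \ref{exist} and \ref{necess}, the point $\eta_{w,H}$ is the generic point of a component exactly when \eqref{star} holds.

Suppose that infinitely many types satisfy \eqref{star}. The monoid $\Lambda$ is finitely generated, so Dickson's lemma applies to the triples $(b,q,e(w))$. It gives two distinct such types $v\leq w$ with $e(v)\leq e(w)$. Then \eqref{star} forces $a=b$ and $e(v)=e(w)$. Hence $v=w$, a contradiction.

Finally, $\Cont^m(\ga)_\Sigma$ is open in $C^m$, and it contains $\eta_{w,H}$ if and only if $h(w)=m$.
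\end{proof}

For a given $w$, condition \eqref{star} is a finite list of inequalities. It involves only the cone, the set $\Lambda_\Sigma$, the Newton polyhedra of the $f_j$ and the exponents in \eqref{gens}. When $r=0$ we have $e=0$, and \eqref{star} says that $w$ is a minimal element of $\mathcal U_m$. This is Ishii's criterion.

We now take $\ga=(f_1,\dots,f_r)$ with $r\geq1$. For $b\in\Lambda_\Sigma$, put
$$d_m(b)=\sum_{j=1}^r\max(0,\,m-\nu_j(b)),\qquad
H_{b,m}=\{u\in T\mid f_{j,b}(u)=0\text{ whenever }\nu_j(b)<m\}.$$

\begin{cor}\label{smooth}
The irreducible components of $\Cont^{\geq m}(f_1,\dots,f_r)_\Sigma$ correspond to the pairs $(b,H)$ such that $b\in\Lambda_\Sigma$, $H$ is a component of $H_{b,m}$, and
\begin{equation}\tag{$\star\star$}\label{sstar}
d_m(a)-d_m(b)\geq\ell(b-a)\qquad\text{for all }a\in\Lambda_\Sigma\text{ with }a\leq b .
\end{equation}
Suppose that $V=\A^n$, and put $X=\{f_1=\dots=f_r=0\}$ and $\kappa_m(a)=|a|+d_m(a)$. Then these pairs index the irreducible components of $X^\Sigma_{m-1}$. The component $(b,H)$ has codimension $\kappa_m(b)$ in $\A^n_{m-1}$, and the inequality in \eqref{sstar} reads $\kappa_m(b)\leq\kappa_m(a)$.
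\end{cor}

\begin{proof}
Here $h(a,p)=\min_j p_j$. For a given $a$, the smallest type in $\mathcal U_m$ has $p_j=\max(m,\nu_j(a))$. Its invariant $e$ is $d_m(a)$, and this type is a non-decreasing function of $a$. Taking $a=b$ in \eqref{star} shows that $w$ must be the smallest type over $b$. For the other $a$, it suffices to test the smallest type over $a$. This gives \eqref{sstar}.

If $V=\A^n$, then $\ell(b-a)=|b|-|a|$, and the arcs of order $b$ have codimension $|b|$. The remaining assertions follow from Lemma \ref{strata} and Section 2.
\end{proof}

Until the end of Example \ref{brieskorn}, let $V=\A^n$ with $n\geq2$, and let $\Sigma=\{0\}$. Let $X$ be defined by one polynomial $f$ with $f(0)=0$, non-degenerate along $\Sigma$. We drop the index $j$. For $b\in\mathbb R^n_{>0}$, let $F(b)$ be the compact face of the Newton polyhedron on which $b$ attains its minimum $\nu(b)$. The lattice length of an edge $E$ is denoted by $\len(E)$.

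\begin{cor}\label{hyp}
A vector $b\in\Z^n_{>0}$ satisfying \eqref{sstar} contributes the following number of irreducible components to $X^0_{m-1}$:
$$\begin{cases}
1&\text{if }\nu(b)\geq m\text{ or }\dim F(b)\geq2,\\
\len F(b)&\text{if }\nu(b)<m\text{ and }\dim F(b)=1,\\
0&\text{if }\nu(b)<m\text{ and }\dim F(b)=0.
\end{cases}$$
In particular, the number of components and their dimensions depend only on $m$ and on the Newton polyhedron.
\end{cor}

\begin{proof}
If $\nu(b)\geq m$, then $H_{b,m}=T$. Otherwise $H_{b,m}$ is the product of a torus with a non-degenerate hypersurface $Y$ in a torus of dimension $k=\dim F(b)$. The Newton polytope of $Y$ is a translate of $F(b)$.

If $k=0$, then $Y$ is empty. If $k=1$, it consists of $\len F(b)$ simple roots. If $k\geq2$, take a smooth projective toric variety whose fan refines the normal fan of this polytope. The closure of $Y$ is smooth by non-degeneracy. It is a nef and big divisor, hence connected. So $Y$ is irreducible.
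\end{proof}

Call a compact face \emph{large} if it contains a real point whose coordinates are all at least $1$. The next lemma shows that large faces account for most of the components.

\begin{lem}\label{large}
Let $F$ be a compact face.
\begin{enumerate}
\item[(i)] If $F$ is large, every $b\in\Z^n_{>0}$ with $F(b)=F$ and $\nu(b)\leq m$ satisfies \eqref{sstar}.
\item[(ii)] If $F$ is not large, there are a constant $B$ and finitely many integral linear forms, positive on $\{b\mid F(b)=F\}$, with the following property. For any $m$, if $F(b)=F$ and $b$ satisfies \eqref{sstar}, then one of these forms is at most $B$ at $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $\mu\in F$ with all $\mu_i\geq1$. For $a=b-c\leq b$ we have
$$\nu(a)\leq\nu(b)-\langle c,\mu\rangle\leq\nu(b)-|c|.$$
Hence $d_m(a)-d_m(b)=\nu(b)-\nu(a)\geq|c|$.

(ii) Separate the compact convex set $F$ from the orthant $(1,\dots,1)+\mathbb R^n_{\geq0}$. We obtain $c\in\Z^n_{\geq0}$ with $\langle c,\mu\rangle<|c|$ for all $\mu\in F$. Let $F(b)=F$ and $a=b-c$. If $a\in\Z^n_{>0}$ and $F(a)\subseteq F$, then for $\mu\in F(a)$ we get
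$$d_m(a)-d_m(b)\leq\nu(b)-\nu(a)=\langle c,\mu\rangle<|c|,$$
and \eqref{sstar} fails.

Fix a vertex $\mu_0$ of $F$. It follows that if \eqref{sstar} holds, then either $b_i\leq c_i$ for some $i$, or some vertex $\mu'\notin F$ of the Newton polyhedron satisfies $\langle b,\mu'-\mu_0\rangle\leq\langle c,\mu'-\mu_0\rangle$. So we may take the forms $b_i$ and $\langle b,\mu'-\mu_0\rangle$.
\end{proof}

For a large face $F$, let $\Delta_F$ be the closure of $\{b\in\mathbb R_{>0}^n\mid F(b)=F,\ \nu(b)\leq1\}$. Since $|b|\leq\nu(b)$ on it, $\Delta_F$ is a polytope, of dimension $n-\dim F$. Its volume is normalized so that the lattice points of its linear span have covolume $1$.

\begin{cor}\label{count}
The number of irreducible components of $X^0_{m-1}$ is $\Theta\, m^{n-1}+O(m^{n-2})$, where
$$\Theta=\sum_{E\text{ large edge}}\len(E)\vol(\Delta_E)\ +\ n\sum_{\mu\text{ large vertex}}\big(\min_i\mu_i\big)\vol(\Delta_\mu).$$
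\end{cor}

\begin{proof}
Let $b\neq(1,\dots,1)$ satisfy \eqref{sstar}. Taking $a=(1,\dots,1)$ gives $|b|\leq m+n$. Now let $a$ be obtained by lowering by one a coordinate $b_i\geq2$. Then \eqref{sstar} gives $\nu(a)<m$. Hence $\nu(b)\leq m+D$, where $D$ is the largest coordinate of a vertex. We count the vectors $b$ face by face, using Corollary \ref{hyp}.

A face of dimension at least $2$ contributes $O(m^{n-2})$, since its normal cone has dimension at most $n-2$. An edge which is not large contributes $O(m^{n-2})$ by Lemma \ref{large}(ii).

Let $E$ be a large edge. The vectors with $m\leq\nu(b)\leq m+D$ contribute $O(m^{n-2})$. By Lemma \ref{large}(i), each vector with $\nu(b)<m$ contributes $\len(E)$. There are $\vol(\Delta_E)m^{n-1}+O(m^{n-2})$ such vectors.

Let $\mu$ be a vertex. Only vectors with $m\leq\langle b,\mu\rangle\leq m+D$ can contribute. Fix a nonzero integral linear form and a bound. Among these vectors with $|b|\leq m+n$, only $O(m^{n-2})$ keep the absolute value of the form below the bound. This is clear if the form is not proportional to $\mu$, and otherwise there are none for large $m$. By Lemma \ref{large}(ii), a vertex which is not large therefore contributes $O(m^{n-2})$.

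Suppose finally that $\mu$ is large, and let $\delta=\mu_{i_0}$ be its smallest coordinate. Write $\langle b,\mu\rangle=m+k$ with $k\geq0$. If $k<\delta$, then for $a=b-c\leq b$ with $c\neq0$ we have
$$d_m(a)\geq\langle c,\mu\rangle-k\geq\delta|c|-(\delta-1)\geq|c| ,$$
so \eqref{sstar} holds. If $k\geq\delta$, let $a$ be obtained by lowering $b_{i_0}$ by one. Except for $O(m^{n-2})$ vectors $b$, we have $a\in\Z^n_{>0}$ and $F(a)=\{\mu\}$. Then $d_m(a)=0$, and \eqref{sstar} fails.

It remains to count the vectors with $F(b)=\{\mu\}$ and $m\leq\langle b,\mu\rangle<m+\delta$. Let $g=\gcd(\mu_1,\dots,\mu_n)$, which divides $\delta$. These vectors lie on $\delta/g$ lattice hyperplanes. Each hyperplane contains $gn\vol(\Delta_\mu)m^{n-1}+O(m^{n-2})$ of them, which gives the second sum.
\end{proof}

For $f=y^{\alpha}-x^{\beta}$ with $\alpha,\beta\geq2$ coprime we find $\Theta=1/(\alpha\beta)$, in agreement with \cite{Mo1}.

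\begin{ex}\label{brieskorn}
Let $f=x_1^{\alpha_1}+\dots+x_n^{\alpha_n}$. For $k\geq1$ put
$$b(k)=\big(\lceil k/\alpha_1\rceil,\dots,\lceil k/\alpha_n\rceil\big),\qquad\varphi(k)=|b(k)|-k .$$
Call $k$ a \emph{record} if $\varphi(k)\leq\varphi(k')$ for $1\leq k'\leq k$.

For $a\in\Z^n_{>0}$ and $k=\min(m,\nu(a))$, we have $a\geq b(k)$ and $\kappa_m(a)=|a|+m-k$. Moreover $\kappa_m(b(k'))\leq m+\varphi(k')$ for all $k'\leq m$. Hence $b$ satisfies \eqref{sstar} if and only if $k=\min(m,\nu(b))$ is a record and $b=b(k)$. The components of $X^0_{m-1}$ are therefore as follows:
\begin{itemize}
\item one for each record $k<m$ divisible by at least three of the $\alpha_i$;
\item $\gcd(\alpha_i,\alpha_j)$ for each record $k<m$ divisible by exactly two of them, $\alpha_i$ and $\alpha_j$;
\item one for $k=m$, if $m$ is a record.
\end{itemize}
A component attached to $k$ has codimension $m+\varphi(k)$.

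For $x^2+y^3+z^5$ and $m>30$, the contributing records are $6$, $10$, $12$, $15$, $18$, $20$, $24$ and $30$. We recover the eight components found in \cite{Mo2}.
\end{ex}

\begin{ex}\label{veronese}
Let $2\leq d<n$, and let $V$ be the cone over the $d$-th Veronese embedding of $\mathbb P^{n-1}$. Thus $\sigma=\mathbb R^n_{\geq0}$ and $N=\Z^n+\Z\varepsilon$, where $\varepsilon=\frac1d(1,\dots,1)$. Let $\Sigma$ be the vertex and $f=x_1^d+\dots+x_n^d$.

Every $b\in\Lambda_\Sigma$ is uniquely of the form $k\varepsilon+z$, with $k\geq1$, $z\in\Z^n_{\geq0}$ and $\min_i z_i=0$. We have $\nu(b)=k$. Condition \eqref{sstar} fails in each of the following cases:
\begin{itemize}
\item $z\neq0$, by taking $a=k\varepsilon$;
\item $k>m$, by taking $a=b-\varepsilon$;
\item $k>d$, by taking $a=b-d\varepsilon$, since $\ell(d\varepsilon)\geq n>d$.
\end{itemize}
If $b=k\varepsilon$ with $k\leq\min(d,m)$, the only vectors to be tested are $a=k'\varepsilon$ with $1\leq k'\leq k$. For these, $\ell(b-a)=k-k'=d_m(a)-d_m(b)$. The varieties $H_{k\varepsilon,m}$ are irreducible because $n\geq3$. So $\Cont^{\geq m}(f)_\Sigma$ has exactly $\min(d,m)$ irreducible components.

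The log discrepancies of $k\varepsilon$ and $k'\varepsilon$ differ by $(k-k')n/d$, which exceeds $k-k'$ when $k>k'$. Using this difference in place of $\ell$ would predict a single component.
\end{ex}

\begin{thebibliography}{BBLFP}

\bibitem[ALMM]{ALMM} G. Abdallah, M. Leyton-\'Alvarez, B. Mourad, H. Mourtada, \emph{Jet schemes, Newton polygons and continued fractions}, arXiv:2509.06095.

\bibitem[BS]{BS} D. Bourqui, J. Sebag, \emph{Finite formal model of toric singularities}, J. Math. Soc. Japan 71 (2019).

\bibitem[BNS]{BNS} A. Bouthier, B. C. Ng\^o, Y. Sakellaridis, \emph{On the formal arc space of a reductive monoid}, Amer. J. Math. 138 (2016).

\bibitem[BBLFP]{BBLFP} N. Budur, J. de la Bodega, E. de Lorenzo Poza, J. Fern\'andez de Bobadilla, T. Pe{\l}ka, \emph{On the embedded Nash problem}, arXiv:2208.08546.

\bibitem[BT]{BT} N. Budur, T. Q. Tue, \emph{On contact loci of hyperplane arrangements}, Adv. in Appl. Math. 132 (2022).

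\bibitem[CFD]{CFD} C. Chiu, T. de Fernex, R. Docampo, \emph{On arc fibers of morphisms of schemes}, arXiv:2206.08060.

\bibitem[DH]{DH} J. Denef, K. Hoornaert, \emph{Newton polyhedra and Igusa's local zeta function}, J. Number Theory 89 (2001).

\bibitem[ELM]{ELM} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. 140 (2004), 1229--1244.

\bibitem[I]{I} S. Ishii, \emph{The arc space of a toric variety}, J. Algebra 278 (2004); arXiv:math/0312324.

\bibitem[KMPT]{KMPT} B. Karadeniz, H. Mourtada, C. Pl\'enat, M. Tosun, \emph{The embedded Nash problem of birational models of rational triple singularities}, arXiv:2006.00329.

\bibitem[Kh]{Kh} A. G. Khovanskii, \emph{Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. 11 (1977).

\bibitem[Ko]{Ko} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976).

\bibitem[LH]{LH} E. de Lorenzo Poza, J. Huang, \emph{Contact loci of semihomogeneous singularities}, arXiv:2506.18805.

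\bibitem[Mo1]{Mo1} H. Mourtada, \emph{Jet schemes of complex plane branches and equisingularity}, Ann. Inst. Fourier 61 (2011).

\bibitem[Mo2]{Mo2} H. Mourtada, \emph{Jet schemes of rational double point singularities}, in Valuation Theory in Interaction, EMS Ser. Congr. Rep., 2014.

\bibitem[MP]{MP} H. Mourtada, C. Pl\'enat, \emph{Jet schemes and minimal toric embedded resolutions of rational double point singularities}, arXiv:1510.04894.

\bibitem[Mu]{Mu} M. Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001).

\bibitem[R]{R} A. J. Reguera, \emph{A curve selection lemma in spaces of arcs and the image of the Nash map}, Compos. Math. 142 (2006); corrigendum, Compos. Math. 157 (2021).

\end{thebibliography}

\end{document}
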